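# Large deviations for unbounded functionals of Markov chains: the lower tail determines the upper tail

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the logarithmic asymptotics of the subexponential upper deviations of every non-negative additive functional, with finite moments, of a geometrically ergodic Markov chain. The answer is an explicit formula in the derivatives of the Donsker–Varadhan eigenvalue at a single negative point. It holds on all scales between those of the central limit theorem and the law of large numbers, and it requires no reversibility, scaling structure or regularity of tails. We deduce a necessary and sufficient condition for a sample path LDP (large deviation principle) with sublinear speed in the $M_1'$ topology. In the Weibull case, this condition is equivalent to a precise rate of divergence of the Taylor series of the eigenvalue at the origin.

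## 1. Introduction

This paper extends Donsker–Varadhan theory to functionals whose upper deviations are subexponential. Let $X_n$ be a stationary, geometrically ergodic Markov chain, and let $f\ge0$ be such that $f(X_1)$ has moments of all orders. Put $S_n=f(X_1)+\dots+f(X_n)$ and $\mu=\mathbf Ef(X_1)$. The classical theory obtains the rate function of $S_n/n$ as the Legendre transform of the eigenvalue

$$\Lambda(\theta)=\lim_{n\to\infty}\frac1n\log \mathbf Ee^{\theta S_n};\tag{1.1}$$

see Donsker and Varadhan (1976), Kontoyiannis and Meyn (2005) and Ferré and Stoltz (2020). If $f$ grows too quickly, then $\Lambda(\theta)=\infty$ for all $\theta>0$. The Legendre transform still describes the lower tail, but it vanishes to the right of $\mu$. This already happens for the average length of an M/M/1 queue (Meyn, 2006).

For independent summands, the study of such deviations goes back to Nagaev (1969); see also Brosset et al. (2020) and Gantert, Prochno and Tuchel (2026). Bazhba, Blanchet, Rhee and Zwart (2020) proved sample path LDPs for Lévy processes and random walks with Weibull increments. They proposed these as a route to a Donsker–Varadhan theory for unbounded functionals.

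The results on that programme known to us treat particular models. They cover the single-server queue and the reflected random walk (Blanchet, Glynn and Meyn, 2013; Duffy and Meyn, 2014; Bazhba et al., 2025) and certain one-dimensional diffusions (Nickelsen and Touchette, 2018; Bazhba, Blanchet, Laeven and Zwart, 2022; Ferré, 2024). In each case a scaling property of the model is used to find the tail of the area under one excursion.

We show that the upper deviations are always encoded in $\Lambda$ on the *negative* axis. Fix a small $s>0$ and define

$$b_k=\frac{s^k}{k!}\Lambda^{(k)}(-s),\qquad \ell(y)=-\log\sum_{k\ge y}|b_k|,\qquad J(x)=\inf\Big\{\sum_i\big(1+\ell(y_i)\big):\sum_iy_i\ge sx\Big\}.\tag{1.2}$$

The infimum is over finite families of positive numbers. One may think of $\sum_k b_k\delta_{k/s}$ as a signed Lévy measure, and of $J(x)$ as the cost of the cheapest collection of jumps of total size $x$.

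Our main result is a dichotomy. If $\Lambda$ continues analytically through $0$, then upper deviations of order $n$ are exponentially rare. Otherwise, with $\sigma^2=\Lambda''(0-)$,

$$-\log\mathbf P(S_n-n\mu\ge x)\simeq\Phi_n(x):=\inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2\sigma^2n}+J(y)\Big\}\tag{1.3}$$

whenever $\sqrt n\ll x=O(n)$. The symbol $\simeq$ allows factors $1+o(1)$ in the value and in the argument. For $x$ of order $n$, the right side can be replaced by $J(x)$.

Two characterizations follow. First, the sample path LDP of Bazhba et al. (2020) in the $M_1'$ topology holds for a Markov chain if and only if $J$ is regularly varying with the corresponding index. Second, for $\alpha\in(0,1)$, the LDP with speed $n^\alpha$ and cost $cx^\alpha$ for a jump of size $x$ holds if and only if

$$\max_{j\le k}\Big|\frac{\Lambda^{(j)}(0-)}{j!}\Big|^{1/j}\sim\frac{(k/e)^{1/\alpha-1}}{(\alpha c)^{1/\alpha}}.\tag{1.4}$$

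This is a substitute for the Gärtner–Ellis theorem at sublinear speeds.

The idea that a divergent perturbation series reflects a rare event is old in physics (Dyson, 1952; Bender and Wu, 1969). In probability, upper bounds on cumulants are known to give Weibull-type tail bounds (Döring, Jansen and Schubert, 2022). Ercolani, Jansen and Ueltschi (2019) use analytic continuation for independent summands with smooth tails, and Kasahara (1978) gives related Tauberian theorems for a single distribution.

The proof starts from the equation $\mathbf Ee^{\theta N-\Lambda\tau}=1$ of Ney and Nummelin (1987), where $N$ is the sum over a regeneration cycle and $\tau$ is its length. Passing from the tail of $N$ to the coefficients of $\Lambda$ is a Wiener–Lévy argument in the spirit of Chover, Ney and Wainger (1973). The difficulty is the converse. The joint law of $(N,\tau)$ is unknown, and the coefficients of $e^{-\Lambda\tau}$ have both signs, so a heavy tail of $N$ might cancel. Proposition 2.1 rules this out with no loss in the exponent.

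Our results are logarithmic and need increments that are bounded below. They reduce the problem to the study of $\Lambda$, which still has to be carried out for a given model.

Section 2 contains the main theorem. Section 3 derives the two characterizations and gives an example without a limiting rate function. Section 4 treats applications, and Section 5 contains the technical proofs.

## 2. Upper deviations from the eigenvalue

We first fix notation. For non-decreasing functions, $F\preceq G$ means that for every $\delta>0$,

$$F(x)\le(1+\delta)G((1+\delta)x)\quad\text{for all large }x.$$

We write $F\simeq G$ if $F\preceq G$ and $G\preceq F$. For sequences of functions, $F_n\preceq G_n$ *in the full range* means that $F_n(x_n)\le(1+\delta)G_n((1+\delta)x_n)$ eventually, whenever $\delta>0$, $x_n/\sqrt n\to\infty$ and $x_n=O(n)$. The *linear range* is defined in the same way with $x_n\asymp n$.

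A function $\omega:[0,\infty)\to[0,\infty)$ is *admissible* if it is non-decreasing and subadditive, $\omega(0)=0$, $\omega(x)=o(x)$ and $\omega(x)/\log x\to\infty$. For $g:(0,\infty)\to[0,\infty]$, put

$$g^*(x)=\inf\Big\{\sum_{i=1}^k(1+g(y_i)):k\ge0,\ y_i>0,\ \sum_{i=1}^k y_i\ge x\Big\}.$$

This is the largest non-decreasing subadditive function that vanishes at $0$ and is bounded by $1+g$. In particular, $J(x)=\ell^*(sx)$.

**Lemma 2.1.** *Let $g$ be non-decreasing, with $g(1)<\infty$ and $g(y)/\log y\to\infty$. Then either $\inf_{x>0} g^*(x)/x>0$ or $g^*$ is admissible. If $\omega$ is admissible and $\omega\preceq g$, then $\omega\preceq g^*$.*

*Proof.* Let $c=\inf_y(1+g(y))/y$. Then $cx\le g^*(x)\le\lceil x/y\rceil(1+g(y))$ for all $y$, so $g^*(x)/x\to c$. Also $g^*(x)\ge\min\{\sqrt x,g(\sqrt x)\}$. This gives the first assertion.

For the second, choose $y_0$ such that $\omega(y/(1+\delta))\le(1+\delta)g(y)$ for $y\ge y_0$. Suppose $\sum y_i\ge(1+\delta)^2x$. If the terms below $y_0$ add up to at least $\delta x$, there are at least $\delta x/y_0$ of them, and this exceeds $\omega(x)$ for large $x$. Otherwise the remaining terms add up to at least $(1+\delta)x$, and subadditivity gives $\omega(x)\le(1+\delta)\sum g(y_i)$. ∎

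The next proposition, proved in Section 5.1, is the central step. We write $[z^k]$ for the coefficient of $z^k$.

**Proposition 2.1.** *Let the following objects depend on an index $n$:*

- *non-negative random variables $t,\tau$ with all moments finite;*
- *a real formal power series $\beta(z)=\sum_{j\ge1}\beta_jz^j$;*
- *an integer $K$, and weights $(w_j)_{j\ge0}$ with $1\le w_j\le e^j$ and $w_{i+j}\le w_iw_j$.*

*Suppose that $\sup_n\mathbf Ee^{c\tau}<\infty$ for some $c\in(0,1]$, and that*

*(i) $\mathbf E\,[z^k]\exp(tz-\tau\beta(z))=0$ for all $k\ge1$;*

*(ii) $\beta_j\to0$ and $\mathbf Et^j\to0$ as $n\to\infty$, for each fixed $j\ge1$;*

*(iii) $\sup_n\max_{j\le K}w_j|\beta_j|<\infty$.*

*Then for every $\epsilon\in(0,1)$ and all large $n$,*

$$\mathbf Et^k/k!\le e^{\epsilon k}/w_k\qquad\text{for all }k\le K.$$

### 2.1. The main theorem

From now on $S_n=Y_1+\dots+Y_n$ is a Markov additive process. That is, the conditional law of $(X_n,Y_n)$ given the past is a fixed kernel evaluated at $X_{n-1}$. This covers $Y_n=f(X_n)$, and also $Y_n=\int_{n-1}^nf(X_t)\,dt$ in continuous time. We make two assumptions.

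**A1.** The chain $(X_n)$ is $\psi$-irreducible, aperiodic and geometrically ergodic on a countably generated state space. It starts from its invariant law $\pi$.

**A2.** $Y_1\ge0$, $\mu=\mathbf EY_1>0$, and $\mathbf EY_1^p<\infty$ for all $p$.

Let $P$ be the transition kernel of $(X_n)$. By Nummelin and Tuominen (1982), A1 implies that for some $C,c>0$,

$$\int\pi(dx)\,\|P^j(x,\cdot)-\pi\|_{TV}\le Ce^{-cj}.\tag{2.1}$$

Lemmas 2.2 and 2.3 below provide an $s_0\in(0,1)$ such that the limit (1.1) exists and is infinitely differentiable on $(-s_0,0]$. Fix any $s\in(0,s_0)$, and define $J$ and $\Phi_n$ by (1.2) and (1.3). Call $S$ *heavy-tailed* if the restriction of $\Lambda$ to $(-s_0,0)$ has no analytic continuation to a neighbourhood of $0$. Put

$$G_n(x)=-\log\mathbf P(S_n-n\mu\ge x).$$

**Theorem 2.1.** *(a) If $S$ is not heavy-tailed, then $\liminf_nG_n(nx)/n>0$ for every $x>0$.*

*(b) If $S$ is heavy-tailed, then $J$ is admissible, $\sigma^2>0$, and*

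$$G_n\simeq J\ \text{ in the linear range},\qquad G_n\simeq\Phi_n\ \text{ in the full range}.$$

In particular, two heavy-tailed processes whose eigenvalues agree on some interval $(-\epsilon,0)$ have equivalent upper deviations on all these scales.

**Remark 2.1.** For a driftless subordinator with Lévy measure $\nu$, we have $b_k=\int e^{-sy}(sy)^k\,\nu(dy)/k!$ for $k\ge1$. Thus $(b_k)$ is a smoothed version of $\nu$. In general the $b_k$ can have either sign.

**Remark 2.2.** The theorem remains true, with the same $J$, if the initial law has a bounded density with respect to $\pi$. Upper bounds on probabilities follow by domination. The proof of the lower bound uses the initial law only through an exponential moment of the first regeneration time.

### 2.2. Regeneration

Under A1 alone, the sums of the $Y_i$ over regeneration cycles need not be independent. Poisson sampling removes this difficulty. For $r>0$, let $M_n^r$ be the sum over $i\le n$ of conditionally independent Poisson variables with means $rY_i$. For $r<1$, we construct $M^r$ by independent thinning of $M^1$. The lemmas of this subsection are proved in Section 5.

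**Lemma 2.2.** *For each $r>0$, the process $M=M^r$ has regeneration times $T_0<T_1<\cdots$: its increments after $T_i$ are independent of the past, with a law that does not depend on $i$. The same times can be used for all $r\le1$. Let $(N,\tau)$ have the law of $(M_{T_1}-M_{T_0},T_1-T_0)$. Then $N$ has all moments, $\mathbf Ee^{c\tau}+\mathbf Ee^{cT_0}<\infty$ for some $c\in(0,1]$, and*

$$\mathbf P(M_{T_0}\ge y)\le\mathbf E[\tau;N\ge y].\tag{2.2}$$

*If $z\in(0,1]$ and $\lambda\in[-c/2,0]$ satisfy $\mathbf Ez^Ne^{-\lambda\tau}=1$, then $\Lambda(r(z-1))$ exists and equals $\lambda$. The function $\Lambda$ is smooth on a left neighbourhood of $0$, up to and including $0$. Moreover $\Lambda'(0-)=\mu$, and*

$$\mathbf EN=r\mu\,\mathbf E\tau,\qquad \mathbf E(N-r\mu\tau)^2=(r^2\sigma^2+r\mu)\,\mathbf E\tau.\tag{2.3}$$

Put $h_r(y)=-\log\mathbf P(N\ge y)$ for the cycle at rate $r$, and $h=h_s$.

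**Lemma 2.3.** *There is $s_0\in(0,1)$ such that the following holds for $s<s_0$. We have $\sum|b_k|\le1$, and $B(z)=\sum b_kz^k$ equals $\Lambda(s(z-1))$ on $[0,1]$. The cycle at rate $s$ satisfies*

$$\mathbf E\,z^Ne^{-\tau B(z)}=1,\qquad|z|\le1.\tag{2.4}$$

**Lemma 2.4.** *If $\omega$ is admissible and $\omega\preceq h$, then $\omega\preceq\ell$.*

**Lemma 2.5.** *If $\omega$ is admissible and $\omega\preceq\ell$, then $\omega\preceq h$.*

**Lemma 2.6.** *Let $M$ be a non-decreasing integer-valued process with $M_0=0$, regeneration times as in Lemma 2.2, the moment properties stated there, and (2.2). Put $\bar\mu=\mathbf EN/\mathbf E\tau$, $v=\mathbf E(N-\bar\mu\tau)^2/\mathbf E\tau$ and $g(y)=-\log\mathbf P(N\ge y)$. If $v>0$ and $g^*$ is admissible, then in the full range*

$$-\log\mathbf P(M_n-n\bar\mu\ge x)\simeq\Psi_n(x):=\inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2vn}+g^*(y)\Big\}.$$

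**Lemma 2.7.** *If $\sigma^2=0$, then $\liminf_n G_n(nx)/n>0$ for every $x>0$.*

*Proof of Theorem 2.1.* We first compare $h$ and $\ell$. Since $N$ has all moments, $h(y)/\log y\to\infty$. Lemma 2.4 with $\omega=(\min\{h,\sqrt{\cdot}\})^*$ shows that $\ell(y)/\log y\to\infty$ as well. By Lemmas 2.1, 2.4 and 2.5, every admissible $\omega$ satisfies

$$\omega\preceq h^*\iff\omega\preceq\ell^*.$$

Suppose that $h^*$ were admissible while $\ell^*$ grew linearly. Then $4h^*\preceq\ell^*$, and hence $4h^*\preceq h^*$. This contradicts $h^*(2x)\le2h^*(x)$. The same argument applies with the roles exchanged. So either both functions grow linearly, or both are admissible and

$$h^*(s\,\cdot)\simeq J.\tag{2.5}$$

Now $\ell^*$ grows linearly if and only if $B$ has radius of convergence greater than $1$. For $s'\in(s,s_0)$, Lemma 2.3 continues $\Lambda$ to the disc $|\theta+s'|<s'$. This disc contains every point of the circle $|\theta+s|=s$ except $0$. Hence $\ell^*$ is admissible if and only if $S$ is heavy-tailed.

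Next we compare $S$ and $M^r$. Let $x=x_n$ be in the full range and $\delta\in(0,1)$. Given $S_n$, the variable $M_n^r$ is Poisson with mean $rS_n$. Chebyshev's and Chernoff's inequalities give, for large $n$,

$$\mathbf P(S_n-n\mu\ge x)\le2\,\mathbf P\big(M_n^r/r-n\mu\ge(1-\delta)x\big),\tag{2.6}$$

$$\mathbf P\big(M_n^r/r-n\mu\ge(1+\delta)x\big)\le\mathbf P(S_n-n\mu\ge x)+e^{-c_0r\delta^2x^2/n}.\tag{2.7}$$

Here $c_0>0$ depends only on $\mu$ and $\sup_n x_n/n$.

If $h_r^*$ grows linearly for some $r$, then the cycle sum has an exponential moment. By (2.2), so does $M^r_{T_0}$. Cramér's upper bound for the cycle sums and cycle lengths, together with (2.6), then gives $\liminf G_n(nx)/n>0$. Taking $r=s$ proves (a).

Suppose now that $S$ is heavy-tailed. In Lemma 2.6 we have

$$\min\{\delta^2x^2/(2vn),\,g^*((1-\delta)x)\}\le\Psi_n(x)\le g^*(x)=o(x),$$

so $\Psi_n\simeq g^*$ in the linear range. Applying the lemma to $M^s$ and using (2.5)–(2.7), we get $G_n\simeq J$ in the linear range.

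In particular $G_n(n)=o(n)$. Thus $\sigma^2>0$ by Lemma 2.7, and $h_r^*$ is admissible for every $r$. The same argument applied to $M^r$ gives $G_n\simeq h_r^*(r\,\cdot)$ in the linear range. Therefore $h_r^*(r\,\cdot)\simeq J$ for every $r$.

By Lemma 2.6 and (2.3), we now have in the full range

$$-\log\mathbf P(M^r_n/r-n\mu\ge x)\simeq\inf_{0\le y\le x}\Big\{\frac{(x-y)^2}{2n(\sigma^2+\mu/r)}+J(y)\Big\}.$$

To replace $h_r^*(ry)$ by $J(y)$ here, note that a value $y\le\delta x$ can be replaced by $0$ at the price of changing $x$ by $\delta x$, while larger values of $y$ tend to infinity.

Given $\delta$, choose $r$ so large that $\mu/r\le\delta\sigma^2$ and $c_0r\delta^2\ge17/\sigma^2$. The left side of (2.7) is eventually at least $e^{-16x^2/(\sigma^2n)}$, so the last term of (2.7) is negligible. Since $\delta$ is arbitrary, (2.6) and (2.7) give $G_n\simeq\Phi_n$. ∎

## 3. Implications and further discussions

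### 3.1. Sample path LDP in the $M_1'$ topology

Let $\bar S_n(t)=S_{\lfloor nt\rfloor}/n-\mu t$ for $t\in[0,1]$. We equip $\mathbb D[0,1]$ with the $M_1'$ topology of Bazhba et al. (2020, Appendix A), and set $\xi(0-)=0$. For $\alpha\in(0,1)$, let

$$I_\alpha(\xi)=\sum_{t\in[0,1]}\big(\xi(t)-\xi(t-)\big)^\alpha$$

if $\xi$ is a non-decreasing pure jump function with $\xi(0)\ge0$. Let $I_1(\xi)=\xi(1)$ if $\xi$ is non-decreasing with $\xi(0)\ge0$. In all other cases, $I_\alpha(\xi)=\infty$.

**Theorem 3.1.** *Let $a_n\to\infty$ with $a_n=o(n)$. If $G_n(nx)/a_n$ has a limit in $(0,\infty)$ for every $x>0$, then $J$ is regularly varying with some index $\alpha\in[0,1]$, and the limit is a constant multiple of $x^\alpha$. For $\alpha\in(0,1]$, the following are equivalent.*

*(i) $G_n(nx)/a_n\to x^\alpha$ for every $x>0$.*

*(ii) $J$ is regularly varying with index $\alpha$, and $J(n)\sim a_n$.*

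*(iii) $\bar S_n$ satisfies the LDP in the $M_1'$ topology with speed $a_n$ and good rate function $I_\alpha$.*

*Proof.* Suppose that $G_n(nx)/a_n\to\chi(x)\in(0,\infty)$. By Theorem 2.1, $S$ is heavy-tailed, and $J(yx)/a_{\lfloor y\rfloor}\to\chi(x)$ as $y\to\infty$ at every continuity point $x$ of the monotone function $\chi$. The characterization theorem (Bingham, Goldie and Teugels, 1987, Theorem 1.4.1) shows that $J$ is regularly varying and that $\chi$ is a multiple of a power. The index lies in $[0,1]$ because $J$ is monotone and subadditive. This proves the first assertion and (i)⇒(ii).

The implication (iii)⇒(i) follows by contraction through $\xi\mapsto\xi(1)$.

Assume (ii). Then $J(x)=o(x)$, so $S$ is heavy-tailed. Consider $\eta_n=n^{-1}\sum_{i\le n}Y_i\delta_{i/n}$ in the space of finite measures on $[0,1]$ with the weak topology.

By Proposition A.1 of Bazhba et al. (2020), non-negative non-decreasing paths converge in $M_1'$ if they converge on a dense set containing $1$. Subtracting $\mu t$ is Lipschitz for the $M_1'$ metric. Hence the injective map $\eta\mapsto(\eta[0,t]-\mu t)_{t\le1}$ is continuous, and it suffices to prove the LDP for $\eta_n$.

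Write $\zeta=\eta-\mu\,\mathrm{Leb}$. If $\zeta\ge0$, let

$$I(\eta)=\sup\sum_i\zeta(U_i)^\alpha,$$

where the supremum is over finite families of relatively open intervals with disjoint closures. Otherwise let $I(\eta)=\infty$. This function is lower semicontinuous, and its level sets have bounded mass, so it is good. It corresponds to $I_\alpha$ under the above map. Indeed, for $\alpha<1$ a non-atomic part of mass $\epsilon$ contributes at least $k(\epsilon/2k)^\alpha$ for every $k$, and the other cases follow from subadditivity of $y\mapsto y^\alpha$.

For such intervals $U_i$ and any $y_i>0$, the bound (2.1) factorizes the following probability up to an error that is exponentially small in $n$. Theorem 2.1 therefore gives

$$\mathbf P\big(\eta_n(U_i)>\mu|U_i|+y_i\text{ for all }i\big)=\exp\Big(-a_n\sum_iy_i^\alpha+o(a_n)\Big).\tag{3.1}$$

These events are defined by open sets of measures, so (3.1) gives the local upper bound when $\zeta\ge0$. If $\zeta$ is not a positive measure, then $\eta(F)<\mu|F|-\epsilon$ for some closed interval $F$ and some $\epsilon>0$. This is an open condition. Its probability is exponentially small in $n$ by Chernoff's bound, because $\Lambda'(0-)=\mu$. Taking $U_1=[0,1]$ in (3.1) gives exponential tightness. The upper bound for closed sets follows.

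For the lower bound, it is enough to treat $\zeta=\sum_{i\le k}y_i\delta_{t_i}$ with distinct $t_i\in(0,1)$. Every measure of finite rate is a limit of such measures with converging rates. Let $O$ be an open neighbourhood of $\eta$, and let

$$C_\gamma=\{\eta':\eta'[t_i-\gamma,t_i+\gamma]\ge2\gamma\mu+y_i\text{ for all }i\}.$$

For small $\gamma$ we have $\inf_{C_\gamma\setminus O}I>I(\eta)$. Otherwise, goodness would produce a limit point $\eta'\notin O$ with $I(\eta')\le I(\eta)$ and with an atom of mass at least $y_i$ at each $t_i$. These properties force $\eta'=\eta$, which is impossible.

By (3.1), $\mathbf P(\eta_n\in C_\gamma)\ge e^{-a_n(I(\eta)+o(1))}$. By the upper bound, the closed set $C_\gamma\setminus O$ carries a vanishing fraction of this probability. This proves the lower bound. ∎

Suppose that the $Y_i$ are independent and that $-\log\mathbf P(Y_1\ge y)$ is regularly varying with index $\alpha\in(0,1)$. Lemma 2.6, applied to $M^1$ with cycles of length one, shows that $J$ is asymptotic to this function. We thus recover the $M_1'$ LDP for random walks of Bazhba et al. (2020), without their monotonicity assumption.

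### 3.2. The growth of the cumulants

Define

$$R_k=\max_{1\le j\le k}\big|\Lambda^{(j)}(0-)/j!\big|^{1/j}.$$

**Theorem 3.2.** *Let $a$ be regularly varying with index $\alpha\in(0,1)$. Choose $x_k\to\infty$ with $a(x_k)\sim k/\alpha$, and put $\rho_k=e^{1-1/\alpha}x_k/k$. Then $J\sim a$ if and only if $R_k\sim\rho_k$.*

For $a(x)=cx^\alpha$, this is condition (1.4).

*Proof.* The sequence $\rho_k$ is regularly varying with index $1/\alpha-1>0$. Either condition therefore implies that $S$ is heavy-tailed.

Let $\lambda_j=\sum_ib_i(i/s)^j/j!$ be the Taylor coefficients at $0-$ of $B(e^{\theta/s})=\Lambda(s(e^{\theta/s}-1))$. Put $R_k'=\max_{1\le j\le k}|\lambda_j|^{1/j}$. The series $s(e^{\theta/s}-1)$ and its inverse are both majorized coefficientwise by $\theta/(1-\theta/s)$, and

$$\sum_{j\ge1}\Big(\frac{R\theta}{1-\theta/s}\Big)^j=\frac{R\theta}{1-(R+1/s)\theta}.$$

Hence $|R_k-R_k'|\le1/s$, and we may work with $R'_k$. We need two estimates.

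For the first, let $\Gamma_k=\max\{R_k',\rho_k/2\}$. Apply Proposition 2.1 with index $k$, and with $K=k$, $w_j=1$, $t=N/(s\Gamma_k)$ and $\beta_j=\lambda_j/\Gamma_k^j$. Its condition (i) follows by differentiating (2.4). Put $e_k(y)=\sum_{j=0}^ky^j/j!$ and $\theta_k=e^{-2\epsilon}/(s\Gamma_k)$. The proposition and dominated convergence give $\mathbf Ee_k(\theta_kN)\to1$.

By Markov's inequality, for large $k$ we have $\log e_k(\theta_ky)\le1+h(y)$ for all $y>0$. The left side is non-decreasing and subadditive and vanishes at $0$, so it is at most $h^*(y)$. Taking $y=sx_k$ and keeping only the last term of $e_k$, we find

$$h^*(sx_k)/k\ge1/\alpha+\log(\rho_k/\Gamma_k)-o(1).\tag{3.2}$$

For the second estimate, use $\ell(sy)\ge J(y)-1$ to obtain

$$|\lambda_j|\le\frac{x_j^j}{(j-1)!}\int_0^\infty u^{j-1}e^{1-J(ux_j)}\,du.\tag{3.3}$$

Suppose that $\liminf J/a\ge1$. Locally uniformly in $u>0$, the integrand is then at most $\exp\{j(\log u-u^\alpha/\alpha+o(1))\}$. Small $u$ contribute negligibly, and so do large $u$ by Potter's bounds. The function $\log u-u^\alpha/\alpha$ has its unique maximum, equal to $-1/\alpha$, at $u=1$. Hence

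$$|\lambda_j|^{1/j}\le(1+o(1))\rho_j,\qquad R_k'\le(1+o(1))\rho_k.\tag{3.4}$$

If $J\sim a$, then the left side of (3.2) tends to $1/\alpha$ by (2.5). So $R_k'\ge(1-o(1))\rho_k$, and (3.4) gives $R_k'\sim\rho_k$.

Conversely, let $R_k'\sim\rho_k$. Since $x_{k+1}\sim x_k$, (3.2) and (2.5) give $\liminf J/a\ge1$. Suppose that $J(y_i)\ge(1+2\delta)a(y_i)$ along a sequence $y_i\to\infty$. By monotonicity, for some $\gamma>0$ and all large $i$ we have $J\ge(1+\delta)a$ on $[y_i,(1+4\gamma)y_i]$.

Choose $k=k_i$ with $x_k\sim(1+2\gamma)y_i$. If $\gamma'>0$ is small, then $x_j/y_i\in[1+\gamma,1+3\gamma]$ for $(1-\gamma')k\le j\le k$. For these $j$, the exponent in (3.3) improves by a fixed multiple of $j$ on a fixed neighbourhood of $u=1$. So $|\lambda_j|^{1/j}\le(1-\gamma'')\rho_k$ for some $\gamma''>0$. For $j<(1-\gamma')k$, a bound of the same form follows from (3.4), because $\rho$ has positive index. This contradicts $R_k'\sim\rho_k$. ∎

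### 3.3. Nonexistence of a limiting rate function

Theorem 2.1 also applies when no normalization gives a limit. Let the $Y_n$ be independent, taking the value $y_i=2^{2^i}$ with probability proportional to $e^{-\sqrt{y_i}}$. By Lemma 2.6 with $N=Y_1$ and $\tau=1$, we have $J\simeq g^*$, where $g(y)=-\log\mathbf P(Y_1\ge y)$.

Covering a distance $\delta y_i$ with jumps smaller than $y_i$ costs at least of order $y_i^{3/4}$. A jump larger than $y_i$ costs at least of order $y_i$. Hence

$$J(uy_i)\sim\lceil u\rceil\sqrt{y_i}\qquad\text{for every non-integer }u>0.$$

So $J$ is not regularly varying, and by Theorem 3.1 no sublinear speed produces a finite positive limit for all $x$. The example also shows why several jumps must be allowed in (1.2).

## 4. Applications to queues and diffusions

**The stationary workload.** Feed the increments $Y_n$ into a queue that is served at rate $d>\mu$. By Loynes' construction, the stationary workload is $Q=\sup_{n\ge0}(S'_n-dn)$, where $S'_n$ is the input during the last $n$ periods and has the law of $S_n$. The following is a heavy-tailed counterpart of the effective bandwidth formula of Glynn and Whitt (1994).

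**Corollary 4.1.** *If $S$ is heavy-tailed, then $-\log\mathbf P(Q\ge x)\simeq J(x)$.*

*Proof.* For the lower bound on the probability, take $n=\lfloor\delta x/(d-\mu)\rfloor$. Then $S_n'-n\mu\ge(1+\delta)x$ implies $Q\ge x$.

For the upper bound, let $n_0=\lfloor\delta x/\mu\rfloor$. A crossing at a time $n\le n_0$ implies $S'_{n_0}-n_0\mu\ge(1-\delta)x$. For $n>n_0$, the required deviation $x+(d-\mu)n$ is of order $n$, uniformly. By Theorem 2.1, for large $x$ its probability is at most

$$\exp\{-(1-2\delta)J((1-\delta)x)-\delta J((1-\delta)(d-\mu)n)\}.$$

This is summable in $n$, because $J(y)/\log y\to\infty$. ∎

**From the eigenvalue to the tail.** Let $dX_t=-X_t\,dt+dW_t$ be stationary, with $W$ a standard Brownian motion, and let $S_n=\int_0^nX_t^4\,dt$. By the Feynman–Kac formula, $\Lambda(-g)=\frac12-E(g)$, where $E(g)$ is the lowest eigenvalue of $-\frac12\partial_x^2+\frac12x^2+gx^4$. Its perturbation series begins $\frac12+\frac34g-\frac{21}8g^2$. Its $k$th coefficient is asymptotic to

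$$(-1)^{k+1}\sqrt{6/\pi^3}\;3^k\,\Gamma(k+\tfrac12),$$

as found by Bender and Wu (1969) and proved by Harrell and Simon (1980).

Thus $R_k\sim3k/e$, and Theorem 3.2 gives $J(x)\sim2\sqrt{x/3}$. The sample path LDP follows from Theorem 3.1. For every $u>0$, Theorem 2.1 gives

$$\lim_{n\to\infty}\frac{-1}{n^{1/3}}\log\mathbf P\Big(S_n\ge\frac{3n}4+un^{2/3}\Big)=\min_{0\le y\le u}\Big\{\frac{2(u-y)^2}{21}+2\sqrt{\frac y3}\Big\}.$$

This is the transition predicted by Smith (2022), obtained here without any analysis of excursions.

**From the tail to the eigenvalue.** Let $X_n$ be a reflected random walk with light-tailed increments that satisfies the assumptions of Bazhba et al. (2025), and let $Y_n=X_n^p$. Their main theorem gives the LDP for $X_0=0$, with speed $n^\alpha$ and jump cost $\mathcal B x^\alpha$. Here $\alpha=1/(1+p)$, and $\mathcal B$ is the value of a variational problem.

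Since $\pi(\{0\})>0$, Remark 2.2 yields $J(x)\sim\mathcal Bx^\alpha$. Their tail asymptotics therefore extend, through (1.3), to all scales above $\sqrt n$. In addition, $R_k\sim((1+p)/\mathcal B)^{1+p}(k/e)^p$.

## 5. Proofs

### 5.1. Proof of Proposition 2.1

We use an elementary positivity criterion.

**Lemma 5.1.** *Let $t>0$, $\zeta\in[0,1)$ and $r=k/((1-\zeta)t)$. If real numbers $g_j$ satisfy $\sum_{j=1}^kj|g_j|r^{j-1}\le\zeta t$, then*

$$[z^k]\exp\Big(tz+\sum_{j\ge1}g_jz^j\Big)\ge(1-\zeta)^k\,t^k/k!.$$

*Proof.* The coefficients $c_i$ satisfy $c_0=1$ and $ic_i=tc_{i-1}+\sum_{j=1}^ijg_jc_{i-j}$. We show by induction that $ic_i\ge(1-\zeta)tc_{i-1}>0$ for $1\le i\le k$. If this holds for all smaller indices, then $0<c_{i-j}\le r^{j-1}c_{i-1}$ for $1\le j\le i$. The sum in the recursion is then at most $\zeta tc_{i-1}$ in absolute value, which proves the inequality at $i$. ∎

*Proof of Proposition 2.1.* Write $u_j=t^j/j!$ and $p_j=\mathbf Eu_j$. Suppose that the conclusion fails along a subsequence. Let $k\le K$ be the first index with $w_kp_k>e^{\epsilon k}$. Then $p_k\ge e^{-k}$, and $k\to\infty$ by (ii). Set

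$$D=[z^k]\exp(tz-\tau\beta(z)).$$

We will show that $\mathbf ED>0$, contradicting (i). All $o(k)$ terms below are deterministic.

By (ii), (iii) and dominated convergence, we can let $\gamma=\gamma_n\downarrow0$ so slowly that

$$\Delta:=\sum_{j\le k}j\,w_j|\beta_j|e^{-\gamma j}\to0.$$

Let $d_j=[z^j]\exp(\tau\sum_{i\le k}|\beta_i|z^i)$. Submultiplicativity of $w$ gives

$$w_jd_j\le[z^j]\exp\Big(\tau\sum_{i\le k}w_i|\beta_i|z^i\Big)\le e^{\gamma j+\Delta\tau}.\tag{5.1}$$

Note that $|D|\le\sum_{j=0}^kd_ju_{k-j}$. Fix $L\ge2$ with $cL/2>3+\log(4/c)$, and put $\zeta=L\Delta$, so that $\zeta\to0$. We distinguish three regions.

*Region 1: $\tau>\max\{t,Lk\}$.* Here $u_j\le\tau^j/j!\le(4/c)^ke^{c\tau/4}$ for $j\le k$. By (5.1), for large $n$,

$$|D|+u_k\le(k+2)(4/c)^ke^{\gamma k}e^{c\tau/2}.$$

Since $\mathbf E[e^{c\tau/2};\tau>Lk]\le Ce^{-cLk/2}$, the expectation of $|D|+u_k$ over this region is eventually at most $e^{-2k}$.

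*Region 2: $t>Lk$ and $\tau\le t$.* For large $n$ we have $r=k/((1-\zeta)t)\le2/3\le e^{-\gamma}$. Therefore $\sum_{j\le k}j\tau|\beta_j|r^{j-1}\le\frac32\Delta t\le\zeta t$. Lemma 5.1 gives $D\ge(1-\zeta)^ku_k$.

*Region 3: $t\le Lk$ and $\tau\le Lk$.* By (5.1), $d_j\le e^{o(k)}/w_j$ for $j\le k$. Let $k_0=\lfloor\epsilon k/20\rfloor$ and

$$U=\sum_{m=k_0+1}^ke^{\epsilon m/2}\,u_{k-m}/w_m.$$

We claim that

$$D\ge(1-\zeta)^ku_k-e^{o(k)}U.\tag{5.2}$$

Suppose first that $w_jt^j\ge(ke^{\epsilon/4})^j$ for all $1\le j\le k_0$. With $r=k/((1-\zeta)t)$, we have $r^j\le w_je^{-\gamma j}$ for these $j$ and large $n$. Hence

$$\sum_{j\le k_0}j\tau|\beta_j|r^{j-1}\le\tau\Delta/r\le\zeta t.$$

Let $\beta'$ be the truncation of $\beta$ at order $k_0$. Lemma 5.1 gives $[z^k]e^{tz-\tau\beta'(z)}\ge(1-\zeta)^ku_k$. The coefficients of $e^{-\tau\beta}-e^{-\tau\beta'}$ vanish up to order $k_0$, and the coefficient of order $m\le k$ is bounded in absolute value by $d_m$. This proves (5.2) in this case.

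Otherwise, $w_jt^j<(ke^{\epsilon/4})^j$ for some $j\le k_0$. Choose a multiple $m$ of $j$ in $(k_0,2k_0]$. By submultiplicativity, $w_mt^m\le(ke^{\epsilon/4})^m$. Since $k-3k_0\ge ke^{-\epsilon/4}$, for $0\le i\le k_0$ we get

$$\frac{u_{k-i}}{w_i}\le\frac{u_{k-i-m}}{w_i}\Big(\frac t{k-3k_0}\Big)^m\le e^{\epsilon m/2}\,\frac{u_{k-i-m}}{w_{i+m}}\le U.$$

Thus $u_k\le U$ and $|D|\le e^{o(k)}U$, and (5.2) holds again.

It remains to take expectations. By the minimality of $k$, for $1\le m\le k$,

$$p_{k-m}/w_m\le e^{\epsilon(k-m)}/w_k<e^{-\epsilon m}p_k.$$

So $\mathbf EU\le ke^{-\epsilon k_0/2}p_k$. Combining the three regions,

$$\mathbf ED\ge\big(e^{-o(k)}-e^{o(k)-\epsilon k_0/2}-e^{-k}\big)p_k,$$

which is positive for large $n$. ∎

### 5.2. Proofs of Lemmas 2.2 and 2.3

*Proof of Lemma 2.2.* Let $r\ge1$. The kernel $Q(x,dy)=\mathbf E_x[e^{-rY_1};X_1\in dy]$ describes a step in which $M$ does not increase. It has the same null sets as $P(x,\cdot)$, so it is irreducible. By the small set theorem (Nummelin, 1984, Theorem 2.1), there are $m\ge1$, $\epsilon>0$, a set $C$ with $\pi(C)>0$ and a probability measure $\nu$ such that $Q^m(x,\cdot)\ge\epsilon\nu$ for $x\in C$. By shrinking $C$ and restricting $\nu$, we may assume that both are carried by a sublevel set of a geometric Lyapunov function (Meyn and Tweedie, 2009, Chapter 15).

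Split the process in blocks of length $m$. A block that starts in $C$ has, with probability $\epsilon$, no increment of $M$ and an independent final state with law $\nu$. Otherwise it is drawn from the residual law. The ends of the blocks of the first kind are regeneration times for $M$. They are also regeneration times for every independent thinning of $M$, which covers $r<1$. Geometric ergodicity of the $m$-skeleton gives an exponential moment for $\tau$ (Nummelin and Tuominen, 1982).

By Kac's formula, the stationary process begins with the remainder of a length-biased cycle, viewed from the start of a uniformly chosen block. This gives (2.2) and an exponential moment for $T_0$. It also shows that the increments $\xi_i$ of $M$ within a cycle satisfy $\mathbf E\sum_{i\le\tau}\xi_i^p=\mathbf E\tau\,\mathbf EM_1^p$. Hence $\mathbf EN=r\mu\mathbf E\tau$, and

$$\mathbf EN^p\le\mathbf E\big[\tau^p\max_i\xi_i^p\big]\le\big(\mathbf E\tau^{2p}\,\mathbf E\tau\,\mathbf EM_1^{2p}\big)^{1/2}<\infty.$$

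Let $\mathbf Ez^Ne^{-\lambda\tau}=1$ with $-c/2\le\lambda\le0$. Under the law with density $z^Ne^{-\lambda\tau}$, the cycle length has finite mean. Let $u_j\le1$ be its renewal sequence. Decomposing at the last regeneration up to time $n$,

$$\mathbf Ez^{M_n}\le\mathbf P(T_0>n)+\sum_{i+j\le n}\mathbf P(T_0=i)\,u_je^{\lambda j}\,\mathbf P(\tau>n-i-j)\le Ce^{\lambda n}.$$

By monotonicity of $M$, we also have $\mathbf Ez^{M_n}\ge u_je^{\lambda j}\,\mathbf Ez^{M_{T_0}}$ for every $j\ge n$. By the renewal theorem, we can choose $j$ with $j-n$ bounded and $u_j$ bounded away from zero. Since $\mathbf Ez^{M_n}=\mathbf Ee^{r(z-1)S_n}$, this proves $\Lambda(r(z-1))=\lambda$.

Such a $\lambda$ exists for all $z\le1$ close to $1$. Smoothness of $\Lambda$ follows by implicit differentiation of $\mathbf E\exp\{uN-\tau\Lambda(r(e^u-1))\}=1$. The first two derivatives at $u=0-$ give $\Lambda'(0-)=\mu$ and (2.3). ∎

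*Proof of Lemma 2.3.* Let $(N',\tau)$ be the cycle at rate $1$, and let $\varphi(z)=1-s+sz$. Then $\mathbf E[z^N\mid N',\tau]=\varphi(z)^{N'}$. We work in the Banach algebra of real power series with the norm $\|\beta\|=\sum|\beta_k|$, and define

$$\mathcal T(\beta)=\beta+\big(\mathbf E[\varphi^{N'}e^{-\tau\beta}]-1\big)/\mathbf E\tau.$$

The derivative of $\mathcal T$ at $\beta$ is multiplication by $\mathbf E[\tau(1-\varphi^{N'}e^{-\tau\beta})]/\mathbf E\tau$. Moreover,

$$\|1-\varphi^{N'}e^{-\tau\beta}\|\le e^{\tau\|\beta\|}-1+2sN'.$$

Choose $c_1\in(0,c/4]$ and $s_0\in(0,1)$ such that

$$\mathbf E\big[\tau(e^{c_1\tau}-1+2s_0N')\big]\le\mathbf E\tau/4,\qquad2s_0\mathbf EN'\le c_1/4.\tag{5.3}$$

For $s<s_0$, the map $\mathcal T$ is a $\frac14$-contraction on the ball $\|\beta\|\le c_1$, and $\|\mathcal T(0)\|\le c_1/4$. It therefore has a unique fixed point $B$ in that ball, and $\|B\|\le c_1/3$. The fixed point satisfies (2.4). For $z\in[0,1]$, Lemma 2.2 at rate $1$, applied to $\varphi(z)$ and $\lambda=B(z)$, gives $B(z)=\Lambda(s(z-1))$. So the coefficients of $B$ are the numbers $b_k$ of (1.2). ∎

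### 5.3. Proof of Lemma 2.4

We keep the notation of the last proof. Here and in Section 5.5 we use the following fact. If $V\ge0$ and $g(y)=-\log\mathbf P(V\ge y)$, then $\mathbf P(e^{g(V)}\ge u)\le1/u$, so that

$$\mathbf Ee^{\vartheta g(V)}<\infty\qquad\text{for all }\vartheta<1.\tag{5.4}$$

For every $\delta>0$ and large $y$, we have $\mathbf P(sN'\ge y)\le2\mathbf P(N\ge(1-\delta)y)$. Hence $\omega\preceq-\log\mathbf P(sN'\ge\cdot)$. Replace $\omega(y)$ by $(1+\delta)^{-3}\omega((1+\delta)^{-2}y)$. By (5.4), it then suffices to prove that

$$\mathbf Ee^{(1+\delta)\omega((1+\delta)sN')}<\infty\quad\Longrightarrow\quad\sum_k|b_k|e^{\omega(k)}<\infty.\tag{5.5}$$

For $\epsilon>0$, let $\omega_\epsilon(k)=\min_{0\le j\le k}\{\omega(j)+\epsilon(k-j)\}$. This function is subadditive. Since $\omega(x)=o(x)$, it satisfies

$$\omega(k)-C_\epsilon\le\omega_\epsilon(k)\le\min\{\omega(k),\epsilon k\}.$$

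Thus $\|\beta\|_\epsilon=\sum|\beta_k|e^{\omega_\epsilon(k)}$ is a Banach algebra norm. If it is finite, it decreases to $\|\beta\|$ as $\epsilon\downarrow0$. We must show that $\|B\|_\epsilon<\infty$ for some $\epsilon$.

Fix $\gamma\in(0,c_1/2]$ with $4\gamma(1+\delta)/\delta<c$. Since $B(1)=0$, there is a polynomial $B_0$ with $B_0(1)=0$ and $\|B-B_0\|\le\gamma/8$. Put $F=\varphi^{N'}e^{-\tau B_0}$. We claim that

$$\mathbf E\big[\tau e^{\gamma\tau}\|F\|_\epsilon\big]<\infty\quad\text{for small }\epsilon.\tag{5.6}$$

Near $z=1$ we have $|B_0(z)|\le\gamma$. On the rest of a thin annulus around the unit circle, $|\varphi(z)|/\varphi(|z|)$ is bounded by a constant smaller than $1$. Hence there is $\eta>0$ such that, on the event $\{\tau\le\eta N'\}$,

$$|F(z)|\le e^{\gamma\tau}\varphi(|z|)^{N'}\qquad\text{for }1\le|z|\le1+\eta.$$

Choose $u\in(1,1+\eta]$ with $\varphi(u)\le u^{(1+\delta)s}$, and put $y=(1+\delta)sN'$. Cauchy's estimates on the circles of radii $1$ and $u$ give $|[z^k]F|\le e^{\gamma\tau}u^{-(k-y)_+}$. Since $\omega$ is subadditive and sublinear,

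$$\|F\|_\epsilon\le Ce^{\gamma\tau}(1+N')e^{\omega(y)}.$$

By Hölder's inequality and the choice of $\gamma$, this event contributes a finite amount to (5.6). On the event $\{\tau>\eta N'\}$, for small $\epsilon$,

$$e^{\gamma\tau}\|F\|_\epsilon\le\exp\{\tau(\gamma+\epsilon/\eta+\|B_0\|_\epsilon)\}\le e^{2c_1\tau}.$$

This proves (5.6).

On the ball $\|\beta-B_0\|_\epsilon\le\gamma$, the Lipschitz constant of $\mathcal T$ for $\|\cdot\|_\epsilon$ is at most

$$\mathbf E\big[\tau\big(\|F\|_\epsilon(e^{\gamma\tau}-1)+\|F-1\|_\epsilon\big)\big]/\mathbf E\tau.$$

By (5.6) and dominated convergence, this tends to the same expression with $\|\cdot\|$ as $\epsilon\downarrow0$. The limit is at most $1/4$ by (5.3), because $\|B_0\|+\gamma\le c_1$. Likewise,

$$\|\mathcal T(B_0)-B_0\|_\epsilon\to\|\mathcal T(B_0)-B_0\|\le\tfrac54\|B-B_0\|<\gamma/2.$$

So for small $\epsilon$, the map $\mathcal T$ is a $\frac12$-contraction of this ball into itself. Its fixed point has unweighted norm at most $c_1$, and therefore equals $B$. This proves (5.5). ∎

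### 5.4. Proof of Lemma 2.5

Replace $\omega(y)$ by $(1-\delta)\omega((1-\delta)y)$. Since $\omega(y)/\log y\to\infty$, we may then assume that

$$C_\omega:=\sum_k|b_k|e^{\omega(k)}<\infty.$$

Fix $\gamma\in(0,1/4]$. Let $x\to\infty$ along any sequence, and put $q=\omega(x)/(\gamma^2x)$. Then $q\to0$ and $qx\to\infty$. We sample once more, at rate $q$. This turns a jump of size $x$ into a coefficient whose order is comparable to $\omega(x)$.

Write $B(e^{q(z-1)})=\sum_{j\ge0}\beta_jz^j$. If $\Pi(\lambda)$ denotes a Poisson variable with mean $\lambda$, then

$$\beta_j=\sum_kb_k\,\mathbf P(\Pi(qk)=j).$$

Here $\beta_0=B(e^{-q})\in[-c_1,0]$, and $\beta_j\to0$ for each fixed $j\ge1$.

Let $t=qN$. By (2.4), $e^{-t-\tau\beta_0}$ is the density of a probability law $\tilde{\mathbf P}$, and

$$\tilde{\mathbf E}\exp\Big(tz-\tau\sum_{j\ge1}\beta_jz^j\Big)=1,\qquad|z|\le1.$$

Also $\tilde{\mathbf E}e^{c\tau/2}\le\mathbf Ee^{c\tau}$ and $\tilde{\mathbf E}t^j\le q^j\mathbf E[N^je^{c_1\tau}]\to0$. So conditions (i) and (ii) of Proposition 2.1 hold under $\tilde{\mathbf P}$.

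Define the weights by

$$\log w_j=\inf_{y\ge0}\big\{\omega(y)+\gamma\,(j-(1+\gamma)qy)_+\big\}.$$

This is subadditive in $j$ and lies between $0$ and $\gamma j$. Take $y=k$ in the infimum and use $e^\gamma-1\le\gamma(1+\gamma)$. This gives

$$\mathbf Ew_{\Pi(qk)}\le e^{\omega(k)}\big(1+e^{qk(e^\gamma-1-\gamma(1+\gamma))}\big)\le2e^{\omega(k)}.$$

Hence $\sum_jw_j|\beta_j|\le2C_\omega$, which gives condition (iii).

If $j\ge(1+2\gamma)qx$, then $\log w_j\ge\omega(x)$. Indeed, for $y\ge x$ the first term in the infimum is at least $\omega(x)$. For $y<x$, the second term is at least $\gamma^2qx=\omega(x)$.

Apply Proposition 2.1 with $K=\lfloor5qx\rfloor$ and $\epsilon=\gamma^3/5$. Since $\beta_0\le0$, for large $x$ and $(1+2\gamma)qx\le j\le5qx$ we obtain

$$\mathbf P(\Pi(qN)=j)\le\tilde{\mathbf E}t^j/j!\le e^{-(1-\gamma)\omega(x)}.$$

Put $x'=(1+4\gamma)x$. Given $N\in[x',2x']$, the variable $\Pi(qN)$ lies in this range of $j$ with probability at least $1/2$ for large $x$. The range contains $O(\omega(x))$ integers. Therefore

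$$\mathbf P(x'\le N\le2x')\le e^{-(1-2\gamma)\omega(x)}\qquad\text{for all large }x.$$

Sum this bound over $x,2x,4x,\dots$, and use $\omega(y)/\log y\to\infty$. We get $h((1+4\gamma)x)\ge(1-3\gamma)\omega(x)$ for large $x$. Since $\gamma$ is arbitrary, $\omega\preceq h$. ∎

### 5.5. Proof of Lemma 2.6

We adapt the truncation method of Nagaev (1969). Let $x=x_n$ be in the full range, and fix $\delta\in(0,1/4)$. The function $\Psi_n$ is non-decreasing and satisfies

$$\Psi_n(u+y)\le\Psi_n(u)+g^*(y).\tag{5.7}$$

Moreover $\Psi_n(x)\to\infty$ and $\Psi_n(x)=o(x)$. So events of probability at most $e^{-c'x}$, with $c'>0$, are negligible.

Let $(N_i,\tau_i)$, $i\ge1$, be the successive cycles. Put $N_0=M_{T_0}$ and $Z_i=N_i-\bar\mu\tau_i$.

*Upper bound.* Let $n'=\lceil(1+\delta)n/\mathbf E\tau\rceil$. Outside a negligible event, $T_{n'}\ge n$ and $\bar\mu\tau_i\le\delta x$ for all $1\le i\le n'$. If $k$ is the first index with $T_k\ge n$, then

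$$M_n-n\bar\mu\le N_0+Z_1+\dots+Z_k+\delta x.$$

Call an index $i\in\{0,\dots,n'\}$ *big* if $N_i>\delta x$, and let

$$R=\max_{0\le k\le n'}\sum_{i=1}^kZ_i\mathbb 1\{N_i\le\delta x\}.$$

It suffices to bound the probability of the event

$$R+\sum_{i\text{ big}}N_i\ge(1-2\delta)x.\tag{5.8}$$

Let $\theta_0=(1-\delta)\min_{1\le j\le\delta x}g^*(j)/j$, which tends to $0$. For $0\le\theta\le\theta_0$ we have $\theta Z_1\mathbb 1\{N_1\le\delta x\}\le(1-\delta)g^*(N_1)$. By (5.4) and Hölder's inequality, $\mathbf E[Z_1^2e^{(1-\delta)g^*(N_1)}]<\infty$. Also,

$$\mathbf E[Z_1;N_1\le\delta x]\le\bar\mu\,\mathbf E[\tau;N>\delta x]=o(1/n).$$

Now use $e^y\le1+y+y^2e^{y_+}/2$ and dominated convergence. Uniformly in $\theta\in[0,\theta_0]$, for large $n$,

$$\mathbf Ee^{\theta Z_1\mathbb 1\{N_1\le\delta x\}}\le1+o(1/n)+(1+\delta)\theta^2v\,\mathbf E\tau/2.$$

The maximal inequality gives $\mathbf P(R\ge u)\le2\exp\{-\theta u+v'n\theta^2/2\}$, where $v'=(1+\delta)^3v$. For $u\ge0$,

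$$\max_{0\le\theta\le\theta_0}\{\theta u-v'n\theta^2/2\}=\min_{0\le y\le u}\Big\{\frac{(u-y)^2}{2v'n}+\theta_0y\Big\}.$$

If $j$ attains the minimum that defines $\theta_0$, then using $\lfloor y/j\rfloor$ jumps of size $j$ shows that $\theta_0y\ge(1-\delta)g^*((y-\delta x)_+)$. Thus, for all real $u$,

$$\mathbf P(R\ge u)\le2\exp\{-(1-3\delta)\Psi_n((u-\delta x)_+)\}.\tag{5.9}$$

For a set $\mathcal I$ of indices, let $R_{\mathcal I}$ be $R$ with the terms in $\mathcal I$ deleted. It is independent of $(N_i)_{i\in\mathcal I}$ and stochastically smaller than $R$. On the event (5.8), there are a set $\mathcal I$ with at most $\lceil1/\delta\rceil$ elements and integers $y_i\in[\delta x,x+1]$ such that

$$N_i\ge y_i\ \ (i\in\mathcal I),\qquad R_{\mathcal I}\ge(1-2\delta)x-\sum_{i\in\mathcal I}y_i.$$

To see this, take all big indices, or $\lceil1/\delta\rceil$ of them if there are more, and set $y_i=\min\{N_i,\lceil x\rceil\}$.

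By (2.2) and Hölder's inequality, $\mathbf P(N_i\ge y)\le Ce^{-(1-\delta)g^*(y)}$ for all $i\ge0$. There are at most $((n'+1)(x+2))^j$ choices with $|\mathcal I|=j$. For large $n$ we have $C(n'+1)(x+2)\le e^{\delta g^*(\delta x)}$. By (5.7) and (5.9), the probability of (5.8) is therefore at most

$$C_\delta\exp\{-(1-3\delta)\Psi_n((1-3\delta)x)\}.$$

*Lower bound.* Choose $u\ge0$ and $y_1,\dots,y_k$ with $u+\sum y_i\ge x$ and

$$\frac{u^2}{2vn}+\sum_{i=1}^k(1+g(y_i))\le\Psi_n(x)+1.$$

Then $k=o(x)$ and $u=o(n)$. Let $n''=\lfloor(1-\delta)n/\mathbf E\tau\rfloor$. The moderate deviation lower bound gives

$$\mathbf P(Z_1+\dots+Z_{n''}\ge u)\ge c_\delta\exp\{-(1+3\delta)u^2/(2vn)\}.$$

This standard bound needs only a finite variance. For $u=O(\sqrt n)$ it is the central limit theorem. For larger $u$, apply the central limit theorem to each of about $u^2/(L^2n)$ equal blocks, with $L$ a large constant.

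Hence the event

$$E=\Big\{N_i\ge y_i\text{ for }1\le i\le k,\ \ \sum_{i=k+1}^{k+n''}Z_i\ge u\Big\}$$

has probability at least $c_\delta'e^{-(1+3\delta)\Psi_n(x)}$.

Let $T=T_{k+n''}$. Since $k=o(x)$, outside a negligible event we have $T_k\le\min\{\delta x/\bar\mu,\delta n/2\}$ and $T-T_k\le(1-\delta/2)n$. If $E$ also occurs, then $T\le n$ and $M_T-\bar\mu T\ge(1-\delta)x$.

Finally, use the central limit theorem for regenerative processes and $x\gg\sqrt n$. Conditionally on the past at $T$, the event $M_n-M_T-\bar\mu(n-T)\ge-\delta x$ has probability at least $1/2$. Therefore

$$\mathbf P\big(M_n-n\bar\mu\ge(1-2\delta)x\big)\ge c_\delta''\,e^{-(1+3\delta)\Psi_n(x)}.\qquad∎$$

### 5.6. Proof of Lemma 2.7

By (2.1) and A2, the series $g(x)=\sum_{j\ge1}(\mathbf E_xY_j-\mu)$ converges in $L^2(\pi)$. The variables $D_j=Y_j-\mu+g(X_j)-g(X_{j-1})$ are stationary ergodic martingale differences. By the martingale central limit theorem, $(M^1_n-n\mu)/\sqrt n$ is asymptotically normal with variance $\mathbf ED_1^2+\mu$. By (2.3) and the regenerative central limit theorem, this variance is also $\sigma^2+\mu$.

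So $\sigma^2=0$ implies $S_n-n\mu=g(X_0)-g(X_n)$. Since $S_j\ge0$, we then have $g(X_j)\le g(X_0)+j\mu$ almost surely.

Let $m$ be a median of $g$ under $\pi$. The event $\{g(X_0)\le m,\ g(X_j)>m+j\mu\}$ is null, so (2.1) gives $\pi(g>m+j\mu)\le Ce^{-cj}$. In the same way, $\pi(g<m-j\mu)\le Ce^{-cj}$. Hence $S_n-n\mu$ has exponential tails, uniformly in $n$. ∎
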